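\documentclass[reprint,amsmath,amssymb,aps,pre]{revtex4-1}

\begin{document}

\title{Inelastic collapse of many particles in a one-dimensional random flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A randomly accelerated particle comes to rest at an inelastic wall if the restitution coefficient $\beta$ is below $\exp(-\pi/\sqrt3)\approx0.163$. Belan, Chernykh, Lebedev and Falkovich showed that this value does not depend on the spatial profile of the noise. We extend their result to $N$ colliding particles on a line, driven by a common random strain whose intensity depends on the size of the cluster. The problem is reduced exactly to the deterministic cooling of an inelastic gas in a harmonic trap. The threshold is again universal and equals $\beta_N=\exp(-2\varphi/\sqrt3)$, where $\cos\varphi=\cos(\pi/N)\cosh(\varphi/\sqrt3)$. The value $\beta_3\approx0.332$ holds for almost all initial data. For $N\ge4$ the formula holds on an open set of data and gives $1-\beta_N\simeq\pi/N$. In a smooth flow we also include viscous damping, and we prove that the scale $1-\beta\sim1/N$ separates collapse from dispersion for almost all initial data.
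\end{abstract}

\maketitle

\section{INTRODUCTION}

A particle which is driven by white noise and bounces on an inelastic wall is the simplest system where random forcing competes with collisional losses. It follows from the work of McKean \cite{McKean}, and was found again by Cornell, Swift and Bray \cite{Cornell}, that the losses win if the restitution coefficient $\beta$ is smaller than $\beta_c=e^{-\pi/\sqrt3}$. The particle then reaches the wall with zero velocity after infinitely many collisions. Later studies of this inelastic collapse have dealt with the continuation of the motion \cite{Jacob,Hwang}, with stable noise \cite{Jabir}, and with the boundary regularity of the Fokker-Planck equation \cite{Kim}.

Belan, Chernykh, Lebedev and Falkovich \cite{BCLF} proved that $\beta_c$ stays the same when the noise intensity is an arbitrary locally integrable function of the distance to the wall. Their model also describes the separation of two particles in a random flow, and for a smooth flow the two-particle transition is known at any inertia \cite{WM,BCF}. Reference \cite{BCLF} ends by asking about ensembles of particles in two- and three-dimensional turbulence. To our knowledge, no exact threshold is available for more than two randomly forced particles even on a line. The many-particle literature concerns mostly free motion. There, three particles can collapse only at $\beta\le7-4\sqrt3$ \cite{MY,CGM}, a large cluster needs $N(1-\beta)$ of order one or more \cite{BM,BC}, and already four particles have an intricate dynamics \cite{DH,CD}. For three particles with a stochastic perturbation, collapse with positive probability was proved at sufficiently small $\beta$ \cite{BC}.

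Here we consider $N$ particles on a line in a common random strain. We show that the noise and the collisions can be separated exactly. The collisions enter through one number $\Gamma$, the cooling exponent of the same particles in a harmonic trap. The cluster collapses at $\Gamma>\pi/\sqrt3$ and disperses at $\Gamma<\pi/\sqrt3$, for a wide class of noise profiles. We calculate $\Gamma$ for three particles, for two particles near a wall, and for any $N$ on an open set of initial data. This gives a sequence of universal thresholds whose first member is $\beta_c$. Finally, for a smooth flow we take viscous damping into account and obtain bounds which hold for every order of collisions.

\section{MODEL FORMULATION}

Let $x_1\le\dots\le x_N$ be the coordinates of identical point particles, measured from their center of mass. We collect coordinates and velocities into vectors $x$ and $v$, and call $R=|x|$ the size of the cluster. Between collisions
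\begin{equation}
\label{model}
\frac{dx}{dt}=v,\qquad \frac{dv}{dt}=\sigma x,\qquad
\sigma=\frac{\sqrt{\kappa(R)}}{R}\,\xi(t),
\end{equation}
where $\xi$ is a scalar Gaussian white noise, $\langle\xi(t_1)\xi(t_2)\rangle=2\delta(t_1-t_2)$. When two neighbors meet with the relative velocity $w=v_i-v_{i+1}>0$, they rebound according to
\begin{equation}
\label{rule}
v_i\to v_i-\alpha w,\quad v_{i+1}\to v_{i+1}+\alpha w,\quad \alpha=\frac{1+\beta}{2},
\end{equation}
with $0<\beta<1$.

At $N=2$ this is the model of Ref.~\cite{BCLF}, and from now on we take $N\ge3$. A wall is included as well: $M$ particles near an inelastic wall are one half of a mirror-symmetric system of $N=2M$ particles. For $\kappa=DR^2$ the strain $\sigma$ is independent of the particles, and Eq.~(\ref{model}) is the standard description of very heavy particles in a smooth one-dimensional flow. For other profiles it is a modeling assumption, similar in spirit to that of Ref.~\cite{CPS}: the cluster feels the velocity gradient coarse-grained at its own size.

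We assume that $\kappa$ is positive and locally Lipschitz at $R>0$, is integrable at zero, and satisfies
\begin{equation}
\label{mu}
0<\mu_1\le\mu(R)\equiv\frac{R\kappa(R)}{\chi(R)}\le\mu_2,\qquad \chi(R)=\int_0^R\kappa\,dR',
\end{equation}
with some constants $\mu_1,\mu_2$. This covers the power laws $\kappa=R^m$, $m\ge0$, for which $\mu=m+1$, and all profiles that cross over from one such law to another. The distance from the origin of phase space is conveniently measured by
\begin{equation}
S=|v|+\chi(R)^{1/3}.
\end{equation}
We say that the cluster collapses if $S\to0$, and disperses if $S\to\infty$. Below, $c$ and $C$ are positive constants, and $A\asymp B$ means $c\le A/B\le C$.

\section{COOLING IN A HARMONIC TRAP}

Along a trajectory of the cluster, let $f$ and $g$ solve the scalar equation $\ddot f=\sigma f$ with $f(0)=\dot g(0)=1$ and $\dot f(0)=g(0)=0$. Write
\begin{equation}
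f+ig=re^{i\theta},\qquad \theta(0)=0 .
\end{equation}
The Wronskian equals one, so $\dot\theta=1/r^2>0$. Between collisions $x=C_1f+C_2g$ with constant vectors $C_1,C_2$. Therefore
\begin{equation}
\label{lens}
x=r\,y(\theta),\qquad v=\dot r\,y+r\dot\theta\,y',
\end{equation}
where $y=C_1\cos\theta+C_2\sin\theta$ and the prime means $d/d\theta$. Two particles touch when $y_i=y_{i+1}$. At that moment $v_i-v_{i+1}=r\dot\theta(y_i'-y_{i+1}')$, so $y'$ obeys the same rule (\ref{rule}) as $v$.

Thus $y(\theta)$ is the \emph{deterministic} motion of $N$ inelastic particles in the trap $y''=-y$, started from $y(0)=x(0)$, $y'(0)=v(0)$. The noise acts only on the scale $r$ and the clock $\theta$. The substitution (\ref{lens}) is the classical lens transformation \cite{Niederer}. For free inelastic particles, a related observation is that the order of collisions depends only on the plane spanned by $x$ and $v$ \cite{DH}.

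As usual, we discard the initial data that lead to a triple contact or to a contact with $w=0$. They form a set of zero measure which, by Eq.~(\ref{lens}), does not depend on the noise. For the remaining data $Y=|y|$ is positive. It is also continuously differentiable, because a collision does not change $y\cdot y'$.

We call the initial data \emph{regular}, with cooling exponent $\Gamma$, if the collisions in the trap do not accumulate at a finite $\theta$ and
\begin{equation}
\label{regular}
|y\cos\psi+y'\sin\psi|\asymp e^{-\Gamma\theta/\pi}
\end{equation}
uniformly in $\psi$ and $\theta\ge0$. In other words, both axes of the instantaneous elliptic orbit shrink on average by the factor $e^{-\Gamma}$ per half-period.

\subsection{Arbitrary order of collisions}

We begin with bounds that require no regularity. Fix $\theta_0$, and for $\theta_0\le\theta\le\theta_0+\pi$ define
\begin{equation}
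u=y'\sin(\theta-\theta_0)-y\cos(\theta-\theta_0).
\end{equation}
This vector is constant between collisions. At a collision it transforms by the rule (\ref{rule}), with $w$ replaced by $W=u_i-u_{i+1}\ge0$. Consider the sums
\begin{equation}
P=\sum_{i<j}(u_j-u_i)^2=N|u|^2,\quad Q=\sum_{i<j}(u_j-u_i)_+^2,
\end{equation}
where $(\cdot)_+$ is the positive part. The second one is suggested by the one-sided velocity estimate for sticky particles \cite{BG}.

In a collision the pair itself adds $\beta^2W^2$ to $Q$. Each of the other $N-2$ particles contributes $F(u_i)+F(u_{i+1})$, with a function $F$ satisfying $0\le F''\le2$. The collision keeps the midpoint of $u_i,u_{i+1}$ and reduces their distance from $W$ to $\beta W$. Each such contribution therefore decreases by an amount between $0$ and $(1-\beta^2)W^2/2$. With the notation $\epsilon=N(1-\beta^2)/2$, the jumps satisfy
\begin{equation}
\label{jumps}
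\Delta P=-\epsilon W^2,\qquad (1-\epsilon)W^2\le\Delta Q\le\beta^2W^2 .
\end{equation}

At $\theta_0$ we have $u=-y$, so $Q=0$ and $P=NY^2(\theta_0)$. At $\theta_0+\pi$ we have $u=y$, so $Q=P=NY^2(\theta_0+\pi)$. Summing Eq.~(\ref{jumps}) over the half-period and eliminating $\sum W^2$, we obtain
\begin{equation}
\label{bounds}
1-\epsilon\le\frac{Y^2(\theta_0+\pi)}{Y^2(\theta_0)}\le\frac{1}{1+\epsilon/\beta^2}
\end{equation}
for every $\theta_0$, as long as the collisions do not accumulate. In particular, regular data have $\Gamma_-\le\Gamma\le\Gamma_+$, where
\begin{equation}
\label{Gpm}
\Gamma_-=\tfrac12\ln(1+\epsilon/\beta^2),\qquad \Gamma_+=-\tfrac12\ln(1-\epsilon),
\end{equation}
and $\Gamma_+=\infty$ for $\epsilon\ge1$. At $N=2$ both expressions equal $\ln(1/\beta)$.

Accumulation is impossible at $\epsilon<1$. An analogous fact for free particles is proved in Ref.~\cite{BC}, and here it follows from Eq.~(\ref{jumps}). Indeed, $(1-\epsilon)P+\epsilon Q$ never decreases and $0\le Q\le P$. Hence $P$ cannot drop below $1-\epsilon$ times any earlier value. The same is true for an isolated block of consecutive particles.

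Suppose now that collisions accumulate inside the interval $(\theta_0,\theta_0+\pi)$. The partial sums $u_1+\dots+u_i$ are monotone and bounded, so all $u_i$ converge. Take a maximal block in which all neighbors collide infinitely often. Their differences $u_i-u_{i+1}$ change sign infinitely often, so the sum $P$ of the block tends to zero. But the block is eventually isolated, and its $P$ is positive before each collision. This is a contradiction.

\subsection{Alternating collisions}

Let $d_j=y_{j+1}-y_j$ be the gaps, $1\le j\le N-1$. The complex amplitudes $A_j=e^{i\theta}(d_j+id_j')$ are constant between collisions, and $d_j={\rm Re}(A_je^{-i\theta})$. The pair $j$ collides at $\theta=\arg A_j+\pi/2$ modulo $2\pi$, and then
\begin{equation}
\label{amplitudes}
A_j\to-\beta A_j,\qquad A_{j\pm1}\to A_{j\pm1}+\alpha A_j .
\end{equation}

We look for motions in which sweeps of collisions of all odd pairs alternate with sweeps of all even pairs. Symmetric constructions of this type are familiar from the theory of free collapse \cite{BM,BC,CKZ}. The maps (\ref{amplitudes}) with $j$ of the same parity commute, so the order within a sweep is irrelevant. Let the vector $a_n$ contain the amplitudes of the pairs colliding in the $n$th sweep, taken just before it, and zeros elsewhere. Between the sweeps $n-1$ and $n$ the state is $A=a_n-\beta a_{n-1}$, and
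\begin{equation}
\label{recursion}
a_{n+1}=\alpha\,\mathsf T a_n-\beta a_{n-1},
\end{equation}
where $(\mathsf Ta)_j=a_{j-1}+a_{j+1}$, with zero components at $j=0$ and $j=N$.

The symmetric matrix $\mathsf T$ has the norm $2\cos(\pi/N)$, attained on the positive vector $s_j=\sin(\pi j/N)$. Define $\varphi\in(0,\pi/N)$ by
\begin{equation}
\label{phi}
\cos\varphi=\frac{1+\beta}{2\sqrt\beta}\cos\frac\pi N .
\end{equation}
This is possible for
\begin{equation}
\label{betastar}
\beta>\beta_*=\tan^2\left(\frac\pi4-\frac{\pi}{2N}\right),
\end{equation}
that is, above the Bernu-Mazighi value for free collapse \cite{BM,MY}. Then Eq.~(\ref{recursion}) has the solution $a_n=\beta^{n/2}e^{in\varphi}s^{(n)}$, where $s^{(n)}$ is the restriction of $s$ to the pairs of the $n$th sweep.

This solution is a true trajectory, with sweeps at $\theta_n=\pi/2+n\varphi$. Indeed, for $\theta_{n-1}<\theta<\theta_n$ the gaps of the two parities are positive multiples of $\sin(\theta_n-\theta)$ and $\sin(\theta-\theta_{n-1})$. Moreover, ${\rm Re}A$ and ${\rm Im}A$ are linearly independent, since $a_n$ and $a_{n-1}$ have disjoint supports and phases differing by $\varphi$. As the motion is self-similar, Eq.~(\ref{regular}) holds with
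\begin{equation}
\label{Gamma}
\Gamma=\frac{\pi}{2\varphi}\ln\frac1\beta .
\end{equation}

The pattern survives small perturbations. Consider the interval $|\theta-\theta_n|\le\varphi/2$. There the colliding pairs are disjoint and meet with nonzero velocity, while the other gaps stay positive. Hence any state close enough to the unperturbed one, after rescaling by $\beta^{n/2}$, performs exactly the same sweep. By self-similarity the allowed distance does not depend on $n$.

On the other hand, a rescaled perturbation $\hat a_n=\beta^{-n/2}\delta a_n$ obeys $\hat a_{n+1}=(\alpha/\sqrt\beta)\mathsf T\hat a_n-\hat a_{n-1}$. The eigenvalues of $(\alpha/\sqrt\beta)\mathsf T$ lie in $[-2\cos\varphi,2\cos\varphi]$, strictly inside $(-2,2)$. Thus $|\hat a_n|\le C(|\hat a_0|+|\hat a_{-1}|)$ for all $n$, and by induction a small enough perturbation never breaks the pattern. It also keeps both singular values of $({\rm Re}A,{\rm Im}A)$ of order $\beta^{n/2}$. We conclude that for every $N$ and $\beta>\beta_*$ there is a nonempty open set of regular data with the exponent (\ref{Gamma}).

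\subsection{Three particles, or two particles and a wall}

For $N=3$, and for the mirror-symmetric system with $N=4$, there are only two independent gaps. Such systems are billiards in a wedge \cite{CGM}, and alternation is automatic. Indeed, a gap which has just closed stays open for a time $\pi$, while the other one, being a positive sinusoid, closes sooner. So $0<\theta_{n+1}-\theta_n<\pi$.

Now $a_n=z_ns^{(n)}$ with a scalar $z_n$, and $\theta_n=\arg z_n+\pi/2$ modulo $2\pi$. For $\beta>\beta_*$, Eq.~(\ref{recursion}) gives
\begin{align}
z_n&=\beta^{n/2}(Z_+e^{in\varphi}+Z_-e^{-in\varphi}),\\
{\rm Im}(z_{n+1}\bar z_n)&=\beta^{n+1/2}(|Z_+|^2-|Z_-|^2)\sin\varphi .
\label{area}
\end{align}
The left-hand side of Eq.~(\ref{area}) is positive, so $|Z_+|>|Z_-|$. It follows that $|z_n|\asymp\beta^{n/2}$ and
\[
\theta_n=n\varphi+\arg\left(1+\frac{Z_-}{Z_+}e^{-2in\varphi}\right)+{\rm const}.
\]
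Here the argument lies in $(-\pi/2,\pi/2)$, and no multiples of $2\pi$ can build up because $0<\theta_{n+1}-\theta_n<\pi$. The amplitudes and the area (\ref{area}) together imply Eq.~(\ref{regular}). Thus in these two systems \emph{all} data that we have not discarded are regular, with the exponent (\ref{Gamma}).

For $\beta\le\beta_*$ the characteristic roots of the recursion for $z_n$ are real and positive. Divided by the $n$th power of the larger root, the points $z_n$ lie on a straight line that misses the origin. Their total rotation is less than $\pi$, so the collisions accumulate at a finite $\theta$.

\section{INELASTIC COLLAPSE}

Let us return to the random motion, for regular initial data and any profile satisfying Eq.~(\ref{mu}). One expects that each long excursion of the cluster multiplies its velocity typically by $e^{\Gamma_c}$, where $\Gamma_c=\pi/\sqrt3$, as it does for a single particle \cite{Cornell,BCLF}. Each passage through a compressed state should multiply it by $e^{-\Gamma}$. The change of variable used in Ref.~\cite{BCLF} does not remove $\kappa$ from the present problem, because $R$ feels a centrifugal force. We therefore prove the expected criterion with the help of a Lyapunov function.

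Introduce $q=r\dot r$ and $b=\chi(R)^{1/3}r/Y$, and use $\theta$ as time. From $\ddot r=\sigma r+r^{-3}$, $dt=r^2d\theta$ and $R=rY$ we find
\begin{equation}
\label{sde}
\begin{aligned}
d\ln r&=q\,d\theta,\\
dq&=(1+q^2)\,d\theta+\sqrt{2\mu b^3}\,dw_\theta,\\
d\ln b&=[(1+\mu/3)q+\eta]\,d\theta .
\end{aligned}
\end{equation}
Here $w_\theta$ is a standard Wiener process, and $\eta=(\mu/3-1)Y'/Y$ is bounded by virtue of Eq.~(\ref{regular}). All estimates below are uniform in the bounded coefficients $\mu$ and $\eta$. We denote by ${\cal L}$ the It\^o drift operator of the system (\ref{sde}), including $\partial_\theta$. With $\bar q=\sqrt{1+q^2}$, Eqs.~(\ref{lens}) and (\ref{regular}) give
\begin{equation}
\label{S}
|v|\asymp Y\bar q/r,\qquad S\asymp e^{-\Gamma\theta/\pi}(\bar q+b)/r .
\end{equation}

\subsection{Lyapunov function}

Fix a number $\gamma\ne\Gamma_c$. We shall construct a smooth function $G(q,b)=\ln(\bar q+b)+O(1)$ and a compact box $B$ in the half-plane $b>0$ such that
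\begin{equation}
\label{Psi}
\Psi\equiv G-\ln r-\frac{\gamma\theta}{\pi}=\ln S+\frac{(\Gamma-\gamma)\theta}{\pi}+O(1)
\end{equation}
has the two properties
\begin{align}
{\rm sgn}(\gamma-\Gamma_c)\,{\cal L}\Psi&\le-c(1+b)&&\text{outside }B,\label{drift}\\
\mu b^3(\partial_q\Psi)^2&\le C(1+b)&&\text{everywhere}.\label{variation}
\end{align}

At large $b$ we use a self-similar form, the backward counterpart of the substitution in Ref.~\cite{BCLF}. For a small parameter $\delta$ let
\begin{equation}
h(\zeta)=\int_0^\infty\!\left(\frac{\zeta+s}{3}+\delta\right)e^{-s(\zeta+s/2)^2/3-s^3/36}\,ds .
\label{h}
\end{equation}
Equivalently, $h=e^{\zeta^3/9}\int_\zeta^\infty(s/3+\delta)e^{-s^3/9}ds$, so that
\begin{equation}
\label{ode}
\frac{dh}{d\zeta}-\frac{\zeta^2}{3}h+\frac\zeta3=-\delta .
\end{equation}
Integration by parts gives $h=1/\zeta+3\delta/\zeta^2+O(\zeta^{-4})$ at both $\zeta\to+\infty$ and $\zeta\to-\infty$.

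Next we integrate Eq.~(\ref{h}) over $|\zeta|<\Lambda$ and let $\Lambda\to\infty$. The part of the integrand which is odd in $\zeta+s/2$ contributes $O(s^{1/2}e^{-s^3/36})$ at each $s$, and drops out by dominated convergence. The rest is Gaussian in $\zeta$, and the limit equals
\begin{equation}
\Gamma_\delta=\int_0^\infty\!\left(\frac s6+\delta\right)\sqrt{\frac{3\pi}{s}}\,e^{-s^3/36}ds=\frac{\pi}{\sqrt3}+C\delta .
\end{equation}
Hence $h$ has a primitive $H$ with
\begin{equation}
\label{H}
H(\zeta)=\ln|\zeta|\pm\frac{\Gamma_\delta}{2}-\frac{3\delta}{\zeta}+O(|\zeta|^{-3}),\quad\zeta\to\pm\infty .
\end{equation}
We choose $\delta$ so that $\Gamma_\delta$ lies strictly between $\Gamma_c$ and $\gamma$. Then $\delta$, $\gamma-\Gamma_\delta$ and $\gamma-\Gamma_c$ have the same sign.

Now define
\begin{align}
G_1&=\ln b+H(q/b),\\
G_2&=\ln\bar q+\frac{\Gamma_\delta}{\pi}\arctan q-\frac{3\delta\,bq}{1+q^2}.
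\end{align}
Direct differentiation, with $\zeta=q/b$ and Eq.~(\ref{ode}), yields
\begin{align}
{\cal L}(G_1-\ln r)&=-\delta\mu b+\frac hb+\eta(1-\zeta h),\label{L1}\\
{\cal L}(G_2-\ln r)&=\frac{\Gamma_\delta}{\pi}-\delta b\,\frac{3+3\eta q+\mu q^2}{1+q^2}\nonumber\\
&\quad+O\!\left(\frac{b^3(1+b)}{1+q^2}\right).\label{L2}
\end{align}
We glue the two functions as $G=\omega G_1+(1-\omega)G_2$. Here $\omega$ is a fixed smooth step function of $b/K$, equal to $0$ at $b\le K$ and to $1$ at $b\ge2K$, and $K\ge1$ is chosen below. Since $h$ and $\zeta h$ are bounded, both $G=\ln(\bar q+b)+O(1)$ and Eq.~(\ref{variation}) hold. It remains to check Eq.~(\ref{drift}) in four regions.

(i) For $b\ge2K$, Eq.~(\ref{L1}) gives $|{\cal L}\Psi+\delta\mu b|\le C$, with $C$ independent of $K$.

(ii) For $K\le b\le2K$ there is an extra term $(G_1-G_2){\cal L}\omega$. We have $|{\cal L}\omega|\le C(1+|q|)$ with $C$ independent of $K$. By Eq.~(\ref{H}), $G_1-G_2=\Gamma_\delta/(\pi q)+O(q^{-2})$ at fixed $K$. Hence $|{\cal L}\Psi+\delta\mu b|\le C+o(1)$ as $|q|\to\infty$, again with $C$ independent of $K$.

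(iii) For $b\le K$ and $|q|\to\infty$, Eq.~(\ref{L2}) gives ${\cal L}\Psi=(\Gamma_\delta-\gamma)/\pi-\delta\mu b+o(1)$.

(iv) For $b\to0$ it gives ${\cal L}\Psi\to(\Gamma_\delta-\gamma)/\pi$, uniformly in $q$.

We first take $K$ so large that $|\delta|\mu_1K$ exceeds twice the constants in (i) and (ii). Then Eq.~(\ref{drift}) holds outside $B=\{|q|\le\Lambda,\ 1/\Lambda\le b\le2K\}$ for large enough $\Lambda$. Inside $B$ the drift is bounded.

Finally, let $p$ be small and of the sign of $\gamma-\Gamma_c$. Since ${\cal L}e^{p\Psi}=e^{p\Psi}[p{\cal L}\Psi+p^2\mu b^3(\partial_q\Psi)^2]$, we obtain
\begin{equation}
\label{super}
{\cal L}e^{p\Psi}\le0\ \text{ outside }B,\qquad {\cal L}e^{p\Psi}\le Ce^{p\Psi}\ \text{ in }B .
\end{equation}

\subsection{Growth exponent}

The box $B$ is visited only when the cluster is very small. To express this, introduce the increasing function $J(S)=S\chi^{-1}(S^3)$ and the number $k=2\mu_1/(\mu_1+3)<2$. Condition (\ref{mu}) implies
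\begin{equation}
\label{Jscale}
J(\lambda S)\ge\lambda^{2/k}J(S)\quad\text{for }\lambda\le1 .
\end{equation}
Since $\chi^{-1}(S^3)\ge R$, we always have $J(S)\ge R|v|$. In the box, $S\asymp\chi(R)^{1/3}\asymp Y/r$ and so $J(S)\asymp RS\asymp Y^2$. Thus
\begin{equation}
\label{J}
J(S)\ge c\bar qY^2\ \text{ always},\qquad J(S)\le CY^2\ \text{ in }B .
\end{equation}
In particular, $S\le Ce^{-k\Gamma\theta/\pi}$ in $B$.

To bound $S$ from above, take $\gamma>\max\{\Gamma_c,(1-k)\Gamma\}$, so that $p>0$. By Eq.~(\ref{Psi}), $e^{p\Psi}\le Ce^{-c\theta}$ in $B$. Then Eq.~(\ref{super}) shows that $e^{p\Psi}+C'e^{-c\theta}$ is a positive local supermartingale for a suitable $C'$. Such a process is bounded with probability one.

Consequently $S$ is bounded on bounded intervals of $\theta$. So are $R$, $r$, $1/r$ and $q$, by Eq.~(\ref{S}) and the definition of $S$. The solution therefore exists for all $\theta$. Letting $\gamma$ decrease, we obtain with probability one
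\begin{equation}
\label{upper}
\limsup_{\theta\to\infty}\frac\pi\theta\ln S\le\max\{\Gamma_c-\Gamma,\,-k\Gamma\}.
\end{equation}

To bound $S$ from below, suppose that $(1-k)\Gamma<\Gamma_c$, and take $\gamma$ between these two numbers. Now $p<0$. The process $q-\int(1+q^2)d\theta$ is a continuous local martingale, so it cannot tend to $-\infty$. Hence $q$ reaches any large level $n$ at some finite time $\vartheta_n$.

Apply the maximal inequality to $e^{p\Psi}$, started at $\vartheta_n$ and stopped on entering $B$. For any $\ell>0$, with probability at least $1-e^{-|p|\ell}$ we have $\Psi\ge\Psi(\vartheta_n)-\ell$ up to the entrance time. On this event Eq.~(\ref{Psi}) gives
\begin{equation}
\label{lowerS}
S(\theta)\ge ce^{-\ell}S(\vartheta_n)\,e^{(\gamma-\Gamma)(\theta-\vartheta_n)/\pi}.
\end{equation}
Since $\gamma-\Gamma>-k\Gamma$, Eqs.~(\ref{Jscale}) and (\ref{J}) turn this into $J(S(\theta))\ge c\,e^{-2\ell/k}\,nY^2(\theta)$. For $n$ large enough, this is incompatible with being in $B$. So the box is never entered, and Eq.~(\ref{lowerS}) holds forever. Letting $\ell\to\infty$ and $\gamma\to\Gamma_c$, and using Eq.~(\ref{upper}), we arrive at
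\begin{equation}
\label{rate}
\lim_{\theta\to\infty}\frac\pi\theta\ln S=\frac{\pi}{\sqrt3}-\Gamma\qquad\text{if }(1-k)\Gamma<\frac{\pi}{\sqrt3},
\end{equation}
with probability one.

Equations (\ref{upper}) and (\ref{rate}) prove the criterion. \emph{For regular data and any profile satisfying Eq.~(\ref{mu}), the cluster collapses with probability one if $\Gamma>\pi/\sqrt3$, and disperses with probability one if $\Gamma<\pi/\sqrt3$.}

Let us insert the exponent (\ref{Gamma}). As $\beta$ decreases from $1$ to $\beta_*$, the angle $\varphi$ decreases from $\pi/N$ to $0$, and $\Gamma$ grows monotonically from $0$ to $\infty$. There is therefore a single transition point,
\begin{equation}
\label{main}
\beta_N=e^{-2\varphi/\sqrt3},\qquad \cos\varphi=\cos\frac\pi N\,\cosh\frac{\varphi}{\sqrt3},
\end{equation}
with collapse at $\beta_*<\beta<\beta_N$ and dispersion at $\beta>\beta_N$. Setting $N=2$ gives $\varphi=\pi/2$ and returns the value $\beta_c$ of Ref.~\cite{BCLF}. The next members are
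\[
\beta_3\approx0.332,\qquad\beta_4\approx0.446,\qquad\beta_5\approx0.528 .
\]
For almost all initial data, $\beta_3$ is the threshold of three particles and $\beta_4$ is that of two particles near a wall. For other systems Eq.~(\ref{main}) applies to the open set of alternating motions. Expanding it in $1/N$, we find $\ln(1/\beta_N)=\pi/N+O(N^{-3})$, whereas $\ln(1/\beta_*)\simeq2\pi/N$. The random strain thus halves the inelasticity which a large cluster needs to collapse in this pattern.

\subsection{Power-law profiles}

For $\kappa=R^m$ we have $k=2(m+1)/(m+4)$ and $J\propto S^{2/k}$. The first inequality in Eq.~(\ref{J}) then gives $S\ge ce^{-k\Gamma\theta/\pi}$ at all times. Together with Eqs.~(\ref{upper}) and (\ref{rate}), this determines the exponent for every $\Gamma$:
\begin{equation}
\lim_{\theta\to\infty}\frac\pi\theta\ln S=\max\left\{\frac{\pi}{\sqrt3}-\Gamma,\ -\frac{2(m+1)}{m+4}\,\Gamma\right\}.
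\end{equation}
The second branch is realized only at $m<2$ and strong cooling. There the contraction is limited by the decay of the angular momentum $|x\wedge v|\asymp Y^2$.

We can also tell how long the collapse lasts. The physical time is $dt=r^2d\theta\propto R^{(2-m)/3}\,b\,d\theta$. Take $\gamma>\Gamma_c$, so that ${\cal L}\Psi\le C-cb$ everywhere. For any $c'>0$, a continuous local martingale is at most $c'$ times its quadratic variation plus a finite random constant. By Eq.~(\ref{variation}), it follows that
\[
\Psi(\theta)\le C\theta-\frac c2\int_0^\theta b\,d\theta'+{\rm const}.
\]
Since $\Psi\ge-C(1+\theta)$, we get $\int_0^\theta b\,d\theta'=O(\theta)$. In the collapsing phase $R$ decays exponentially in $\theta$, so the total time is finite at $m<2$.

At $m\ge2$ the strain intensity $\kappa/R^2$ stays bounded during the collapse. Then $\dot f$ and $\dot g$ are bounded on finite intervals of $t$, and the Wronskian keeps $r$ away from zero. So $\theta$ cannot diverge in a finite time. The collapse time is therefore finite exactly when $m<2$, in agreement with the single-particle estimate of Ref.~\cite{BCLF}.

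\section{VISCOUS DAMPING}

In a smooth flow, $\kappa=DR^2$, we can add friction and also remove the assumption of regularity. The equation of motion becomes
\begin{equation}
\frac{dv}{dt}=-\frac v\tau+\sqrt D\,\xi(t)\,x,
\end{equation}
and the inertia is measured by $I=\tau D^{1/3}$. Let $f$ and $g$ solve the corresponding scalar equation. The derivation of Eq.~(\ref{lens}) is unchanged, except that now $\dot\theta=e^{-t/\tau}/r^2$. In particular, $y(\theta)$ is the same undamped motion in the trap.

The functions $f$ and $g$ no longer depend on the cluster, and we use the known results for them \cite{WM,BCF}. With probability one, the phase-space norm of a given solution grows as $e^{\lambda_0t+o(t)}$, and its zeros occur with a frequency $\nu>0$. The ratio $\Gamma_I=\lambda_0/\nu$ equals
\begin{equation}
\Gamma_I=\frac{\sqrt\pi}{2}\int_0^\infty\frac{s-1/I}{\sqrt s}\exp\left(\frac{s}{4I^2}-\frac{s^3}{12}\right)ds .
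\end{equation}
It is positive for $I>I_c\approx1.21$ and tends to $\pi/\sqrt3$ as $I\to\infty$. Since $g=r\sin\theta$, we have $\theta/(\pi t)\to\nu$. Also, the quantity
\[
U^2\equiv r^2+\dot r^2+r^2\dot\theta^2=f^2+g^2+\dot f^2+\dot g^2
\]
grows as $e^{2\lambda_0t+o(t)}$.

\subsection{Regular data}

Equations (\ref{lens}) and (\ref{regular}) give $|x|+|v|\asymp Ue^{-\Gamma\theta/\pi}$. The Lyapunov exponent of the cluster is therefore
\begin{equation}
\label{lyapunov}
\lambda=\lim_{t\to\infty}\frac1t\ln(|x|+|v|)=\nu\,(\Gamma_I-\Gamma).
\end{equation}
With $\Gamma=\ln(1/\beta)$ this is the two-particle formula of Ref.~\cite{BCF}. At $I\le I_c$ the cluster collapses for every $\beta<1$. At $I>I_c$, Eq.~(\ref{Gamma}) gives the transition curve in the $\beta$--$I$ plane,
\begin{equation}
\label{curve}
\beta=e^{-2\varphi\Gamma_I/\pi},\qquad\cos\varphi=\cos\frac\pi N\,\cosh\frac{\varphi\Gamma_I}{\pi}.
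\end{equation}

For three particles, or two particles and a wall, this completes the phase diagram. Indeed, at $\beta\le\beta_*$ the collisions accumulate at a finite $\theta$, and hence at a finite $t$.

\subsection{Arbitrary data}

If the collisions in the trap accumulate, then a group of particles undergoes infinitely many collisions in a finite physical time. Suppose that they do not. The energy $E=(|y|^2+|y'|^2)/2$ never increases, and the virial identity $(Y^2/2)''=2E-2Y^2$ holds across collisions. Integrating it against a smooth bump supported in $(\theta-1,\theta)$, we see that $E(\theta)$ is at most $C$ times the maximum of $Y^2$ on that interval.

The upper bound in Eq.~(\ref{bounds}) then yields $E\le Ce^{-2\Gamma_-\theta/\pi}$. Since $|x|+|v|\le CU\sqrt E$,
\begin{equation}
\label{allupper}
\limsup_{t\to\infty}\frac1t\ln(|x|+|v|)\le\nu\,(\Gamma_I-\Gamma_-).
\end{equation}

Conversely, let $\epsilon<1$. Then there is no accumulation, and Eq.~(\ref{bounds}) gives $Y\ge ce^{-\Gamma_+\theta/\pi}$. Between any two zeros of $f$ there is a moment when $\dot f=0$. At these moments $r\ge|f|=e^{\lambda_0t+o(t)}$. Since $R=rY$,
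\begin{equation}
\label{alllower}
\limsup_{t\to\infty}\frac1t\ln R\ge\nu\,(\Gamma_I-\Gamma_+).
\end{equation}

Equations (\ref{Gpm}), (\ref{allupper}) and (\ref{alllower}) lead to the following conclusion, valid with probability one for any $N$ and almost all initial data. If
\begin{equation}
N(1-\beta^2)>2\beta^2\left(e^{2\Gamma_I}-1\right),
\end{equation}
then either the whole cluster contracts exponentially or a part of it collapses in a finite time. If
\begin{equation}
N(1-\beta^2)<2\left(1-e^{-2\Gamma_I}\right),
\end{equation}
then no part of it collapses in a finite time, and its size is unbounded.

In the absence of friction the first condition is met for $N(1-\beta)\ge37$, and the second one for $N(1-\beta)\le0.97$. As $I$ decreases to $I_c$, so that $\Gamma_I\to0$, the two conditions merge. To leading order the transition then takes place at $N(1-\beta)=2\Gamma_I$, whatever the order of collisions.

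\section{CONCLUSION}

We have considered a cluster of inelastic particles on a line, or near a wall, in a common random strain. Its motion factorizes into a random scale, a random clock, and a deterministic motion in a harmonic trap. For regular data the cluster collapses when the cooling exponent in the trap exceeds $\pi/\sqrt3$, and disperses when it is smaller. The universality found in Ref.~\cite{BCLF} for one degree of freedom therefore persists for many particles, while the threshold itself rises along the sequence (\ref{main}). In particular, at $0.163<\beta<0.332$ an isolated pair disperses, but three particles in a smooth flow collapse. For a smooth flow we have also found the transition curve (\ref{curve}) at finite inertia, and shown that the scale $1-\beta\sim1/N$ governs almost all initial data.

Several questions remain open. For $N\ge4$ the exact threshold is established only on an open set of initial data, apart from the case of two particles and a wall. Other orders of collisions may have other cooling exponents within the bounds (\ref{Gpm}). For profiles other than $\kappa\propto R^2$, we have not treated irregular data or the range $\beta\le\beta_*$. Exactly at the threshold we know only that the growth exponent vanishes. Finally, the factorization relies on the strain being a scalar. It does not extend to a general flow in two or three dimensions, so the higher-dimensional question raised in Ref.~\cite{BCLF} requires a different method.

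\end{document}
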